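\documentclass[12pt]{article}
\usepackage{bm,amssymb,amsmath}
\newcommand{\G}{{\cal G}}
\newcommand{\x}{{\bm x}}
\newcommand{\cc}{{\bm c}}
\newcommand{\m}{{\bm m}}
\newcommand{\vv}{{\bm v}}
\newcommand{\F}{{\bm F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{Steady two-phase states of the Shan-Chen model between solid walls: the Contact Angle beyond Young's law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the contact angle of the Shan-Chen lattice Boltzmann scheme from the discrete equations themselves, with spurious currents and bounce-back walls included. Let $2\eta$ be the liquid-gas contrast of the pseudopotential. We prove that near the critical point the scheme has steady states which agree, up to a relative error $O(\eta^2)$, with the non-degenerate equilibria of an explicit van der Waals free energy. This gives the contact angle as a ratio of one-dimensional integrals, with no adjustable parameter.

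These integrals are not the mechanical surface tensions. We show that Young's law, and the formula of Benzi et al.\ (2006) which rests on it, are in general wrong already at order $\eta$, and we compute both errors. Finally, we identify the forcing terms for which Young's law is restored.
\end{abstract}

\section{Introduction}

The pseudopotential model of Shan \& Chen (1993, 1994) is widely used to simulate drops, menisci and imbibition. A wall is easily included by giving the solid sites a fictitious density $\rho_w$. Predicting the contact angle $\theta$ that results from a given $\rho_w$ is much harder.

Benzi et al.\ (2006) addressed this problem analytically. They expanded the interaction force into a continuum pressure tensor, assumed the fluid to be at rest, and balanced the stresses around the contact line. The outcome is Young's law,
\be\label{young}
\cos\theta_Y=\frac{\gamma_{sg}-\gamma_{sl}}{\gamma_{lg}},
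\ee
with each tension given by an integral across a flat profile. It has since been understood that the lattice contributes to the pressure tensor at the same order as the capillary terms, in a way that depends on the forcing scheme (Shan 2008; Li, Luo \& Li 2012; Huang \& Wu 2016). It is also known that the model needs a modified force in order to derive from a free energy (Sbragaglia et al.\ 2009), and that its steady drops carry spurious currents.

Later work on the angle has followed two routes. The first changes the wall rule, for instance by imposing the slope of the interface (Ding \& Spelt 2007) or a variable wall density (Li, Yu \& Luo 2019). The second relies on approximate relations checked against simulations (Huang et al.\ 2007; Peng, Ayala \& Ayala 2021). Wall parameters are still calibrated numerically in recent studies (Feinberg, Hosseini \& Karlin 2026; Kellers, Latz \& Danner 2026). We know of no contact angle formula with a controlled error for the discrete scheme, nor of a proof that the scheme has a steady state with a contact line.

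In this paper we supply both, in the neighborhood of the critical point. We first reduce the steady lattice equations to an exact system for density and momentum. We then construct an auxiliary free energy whose equilibria solve this system up to a small residual, and we prove that a true steady state lies nearby. The main result is the error estimate (\ref{main}), with the resulting angle (\ref{angle}), (\ref{first}). It shows that inserting the correct pressure tensor into (\ref{young}) is not enough, because Young's law itself fails.

Two ideas from other fields are close to ours. Integrating factors for non-variational interface equations go back to Aifantis \& Serrin (1983) and underlie the generalized thermodynamics of active matter (Solon et al.\ 2018). A violation of Young's law by steady currents was found for active particles by Zhao et al.\ (2024), who measure the drag term in simulations. Here the corresponding term is obtained in closed form. The proofs are given in the Appendices, and no simulations are reported.

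\section{The Shan-Chen (SC) scheme between two walls}

We use the nine-velocity square lattice, with velocities $\cc$ and weights $w_c=4/9,\,1/9,\,1/36$. The fluid occupies the rows $y=1,\dots,N$ and has period $M$ in $x$. The rows $y=0,N+1$ are solid and carry $\psi_w=\psi(\rho_w)$. The function $\psi(\rho)$ is smooth, positive and increasing. Writing $u^+=u(\x+\cc)$, the force, the bulk pressure and the hydrodynamic fields are
\be
\F=-\G\psi\sum_c w_c\cc\,\psi^+,\quad p=\frac{\rho}{3}+\frac{\G\psi^2}{6},\quad
\rho=\sum_c f_c,\quad {\bm j}=\sum_c\cc f_c+\frac{\F}{2}.
\ee
For a fixed $\tau>1/2$ the collision is
\be\label{coll}
f_c^*=\Big(1-\frac1\tau\Big)f_{-c}+\frac{e_c}{\tau},\qquad
e_c=w_c\,[\rho+3\cc\cdot\m+S_c],
\ee
with $\m=(2\tau-1){\bm j}+\F/2$ and $S_c=\frac32(3\cc\cc-I):\Theta$. It is followed by streaming, with half-way bounce-back at the walls. For $\tau=1$ this is the BGK scheme, at the relaxation time used in the simulations of Benzi et al.\ (2006). For other $\tau$ it is the two-relaxation-time scheme with $(\tau^+-\frac12)(\tau^--\frac12)=\frac14$ and viscosity $(\tau-\frac12)/3$ (Ginzburg, Verhaeghe \& d'Humi\`eres 2008).

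The tensor $\Theta$ specifies the forcing. It may be any isotropic quadratic expression in ${\bm j}$ and $\F$ with smooth coefficients, and we write
\be
\Theta=\alpha(\rho)\F\F+\beta(\rho)|\F|^2I\qquad\mbox{at }{\bm j}=0 .
\ee
The original SC forcing at $\tau=1$ has $\Theta=\m\m/\rho$, hence $\alpha=1/(4\rho)$ and $\beta=0$. The forcing of Guo, Zheng \& Shi (2002) has $\alpha=\beta=0$. The corrections of Li, Luo \& Li (2012) and Huang \& Wu (2016) are also of this type.

In a steady state, let $J_c/(2\tau-1)=f_c^*-f_{-c}$ be the net flux along a link. It vanishes on links ending in a wall. On a fluid link $f_{-c}(\x)=f^*_{-c}(\x+\cc)$, and subtracting (\ref{coll}) at the two ends gives
\be\label{flux}
J_c=w_c\,[\rho-\rho^++3\cc\cdot(\m+\m^+)+S_c-S_c^+].
\ee
The first two moments of $f_c^*-f_{-c}$ then yield
\be\label{steady}
{\cal M}\equiv\sum_cJ_c=0,\qquad {\cal P}\equiv2\m-\F-\sum_c\cc J_c=0 .
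\ee
Conversely, any solution $(\rho,\m)$ of (\ref{steady}) gives the steady populations $f_{-c}=e_c-\tau J_c/(2\tau-1)$. No approximation has been made so far.

From now on a prime denotes $d/d\psi$. The continuum limit of (\ref{steady}), derived in Appendix A, involves the tensor
\be\label{tensor}
P=\big[p+A\Delta\psi+B|\nabla\psi|^2\big]I+K\,\nabla\psi\nabla\psi,
\ee
\be\label{ABK}
A=\frac{\G\psi}{12},\qquad B=\frac{\G}{18}+\frac{\beta\G^2\psi^2}{9},\qquad
K=-\frac{\G}{18}+\frac{\alpha\G^2\psi^2}{9}.
\ee
It has the same divergence as the tensors of Shan (2008) and Huang \& Wu (2016). Benzi et al.\ (2006) used instead $A=\G\psi/18$, $B=\G/36$, $K=-\G/18$.

\subsection{The flat interface}

Across a flat interface the normal pressure is a constant $P_0$. Hence $Z(\psi)=(d\psi/dy)^2$ obeys the linear equation
\be\label{Z}
\tfrac12AZ'+(B+K)Z=P_0-p .
\ee
The coexistence values are fixed by $p=P_0$ and $Z=0$ at both $\psi_g$ and $\psi_l$. Equation (\ref{Z}) also defines $Z$ outside the interval $[\psi_g,\psi_l]$. We set
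\be
\eta=\frac{\psi_l-\psi_g}{2},\quad \bar\psi=\frac{\psi_l+\psi_g}{2},\quad
\phi=\frac{\psi-\bar\psi}{\eta},\quad \epsilon=-\frac{2(B+K)\psi}{A}.
\ee

We assume a critical point $(\G_c,\psi_c)$, with $\G_c<0$, at which $p'=p''=0$ and $p'''>0$. At $\eta=0$ the rescaled coexistence conditions become the equal area rule for a cubic. This is a non-degenerate system, so its solution depends smoothly on $\eta$. We can therefore write $Z=(\psi-\psi_g)^2(\psi-\psi_l)^2\zeta$, with $\zeta$ smooth in $(\psi,\eta)$.

Let $\zeta_0$ and $a$ be the critical values of $\zeta$ and $\zeta'/\zeta$, and let $\delta=\eta\phi$. Up to a constant and to $O(\eta^5)$, the left side of (\ref{Z}) is $A\zeta/2$, taken at $\bar\psi$, times
$$
4\delta^3-4\eta^2\delta+\Big(5a+\frac{4-\epsilon}{\psi_c}\Big)\delta^4-\Big(6a+\frac{4-2\epsilon}{\psi_c}\Big)\eta^2\delta^2 .
$$
Matching with the Taylor series of $p$ gives
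\be\label{a}
\zeta_0=\frac{p'''}{12|A|},\qquad a=\frac15\Big(\frac{p''''}{p'''}-\frac{4-\epsilon}{\psi_c}\Big),
\ee
\be\label{mid}
p'(\bar\psi)=-\frac{p'''\eta^2}{6}+O(\eta^4),\qquad
p''(\bar\psi)=-\frac{p'''\eta^2}{12}\Big(6a+\frac{4-2\epsilon}{\psi_c}\Big)+O(\eta^3),
\ee
where the right sides are evaluated at the critical point. Thus $\eta^2\propto\G_c-\G$, and the interface is of order $1/\eta$ sites wide. Moreover $\bar\psi-\psi_c=O(\eta^2)$. At this order $\bar\psi$ depends on the forcing only through a term $\epsilon\eta^2/(15\psi_c)$.

\subsection{Surface tensions and Contact Angle}

The mechanical tensions entering (\ref{young}) are the integrals of $K\sqrt Z\,d\psi$ between two of the values $\psi_g<\psi_w<\psi_l$. We shall need a different weight. Define $\Omega$, $E$ and $U$ by
\be
\frac{\Omega'}{\Omega}=\frac{2B+K}{A},\qquad \frac{E'}{E}=-\frac KA,\qquad U'=-\frac{\Omega E}{A},
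\ee
with $\Omega=E=1$ at $\psi_c$. Consider the auxiliary van der Waals functional
\be\label{free}
{\cal F}[\psi]=\int\Big[\frac{\Omega}{2}\big(|\nabla\psi|^2+Z\big)-\lambda U\Big]d\x,
\qquad \psi=\psi_w\ \mbox{ at }y=0,\,N+1,
\ee
where $\lambda$ is a Lagrange multiplier. Its equilibria satisfy
\be\label{EL}
\Delta\psi-\frac{Z'}{2}+\frac{\Omega'}{2\Omega}\big(|\nabla\psi|^2-Z\big)=\frac{\lambda E}{A}.
\ee

To see why this functional is relevant, write
$$
\nabla\cdot P=\nabla Q+\big(K\Delta\psi+\tfrac12K'|\nabla\psi|^2\big)\nabla\psi,\qquad
Q=p+A\Delta\psi+\big(B+\tfrac12K\big)|\nabla\psi|^2 .
$$
Equations (\ref{Z}) and (\ref{EL}) give $Q=P_0-KZ/2+\lambda E$. Using (\ref{EL}) once more, we find the identity
\be\label{residual}
\nabla\cdot P=\frac12\Big(K'-K\frac{\Omega'}{\Omega}\Big)\big(|\nabla\psi|^2-Z\big)\nabla\psi ,
\ee
valid at any $\G$. Near the critical point $\nabla p$ is $O(\eta^4)$, while (\ref{residual}) is only $O(\eta^6)$.

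The contact angle of (\ref{free}) is given by the classical construction (Cahn 1977; Owen, Rubinstein \& Sternberg 1990; see Appendix C):
\be\label{angle}
\boxed{\ \cos\theta=\frac{\Gamma_{sg}-\Gamma_{sl}}{\Gamma_{lg}}
=\frac{\int_{\psi_g}^{\psi_w}\Omega\sqrt Z\,d\psi-\int_{\psi_w}^{\psi_l}\Omega\sqrt Z\,d\psi}
{\int_{\psi_g}^{\psi_l}\Omega\sqrt Z\,d\psi}\ }
\ee
Here $\Omega\sqrt Z\propto(1-\phi^2)[1+\kappa\eta\phi+O(\eta^2)]$, with $\kappa=\Omega'/\Omega+a/2$. Integrating, and writing $\phi_w=(\psi_w-\bar\psi)/\eta$, we obtain
\be\label{first}
\cos\theta=\frac{3\phi_w-\phi_w^3}{2}-\frac38\,\kappa\eta\,(1-\phi_w^2)^2+O(\eta^2),
\ee
\be\label{kappa}
\kappa=\Big[\frac{2B+K}{A}+\frac{1}{10}\Big(\frac{p''''}{p'''}-\frac{4-\epsilon}{\psi}\Big)\Big]_{\rm critical\ point}.
\ee

\subsection{Analytical results on the lattice}

We now state in which sense (\ref{angle}) is the contact angle of the discrete scheme. In the coordinates $\eta\x$, equation (\ref{EL}) tends as $\eta\to0$ to
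\be\label{AC}
-\Delta\phi+2\zeta_0(\phi^3-\phi)=\mbox{const},\qquad \phi=\phi_w\ \mbox{ on the walls}.
\ee
Fix $\phi_w\in(-1,1)$ and a solution $\phi_0$ of (\ref{AC}), even in $x$, in a channel of period $L$ and height $H$. We call it \emph{non-degenerate} if
\be\label{nondeg}
-\Delta\chi+2\zeta_0(3\phi_0^2-1)\chi=\mbox{const},\qquad \int\chi=0,\qquad \chi=0\ \mbox{ on the walls}
\ee
has no even solution other than $\chi=0$. This holds for any drop or plug which is strictly stable at fixed mass, translations apart. Appendix C constructs such plugs for every $\phi_w$.

Take lattices with $\eta M\to L$ and $\eta(N+1)\to H$. By the implicit function theorem in H\"older spaces, $\phi_0$ continues to a solution $\psi_*$ of (\ref{EL}) with the same mean value of $\phi$ and with $\lambda=O(\eta^3)$. All its rescaled derivatives are bounded. The following is proved in Appendices A and B.

\begin{quote}
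{\bf Main result.} {\it If $\phi_0$ is non-degenerate, then for all sufficiently small $\eta$ the scheme (\ref{coll}) has a steady state with the same mass as the lattice samples of $\psi_*$, and
\be\label{main}
\max_{\x}\,|\psi(\x)-\psi_*(\x)|\le C\eta^3 ,
\ee
with $C$ independent of $\eta$.}
\end{quote}

Since the contrast between the phases is $2\eta$, the relative error is $O(\eta^2)$. Regular level lines of the two fields are $O(\eta^2)$ interface widths apart, so a goniometer reads the same angle on both to this accuracy.

Both fields are subject to the same finite-size corrections. Appendix C treats these for a plug, whose angle $\theta_H$ is defined by the Kelvin radius of the meniscus. For the lattice steady state it gives
\be\label{finite}
\cos\theta_H=\frac{3\phi_w-\phi_w^3}{2}+d_0-\eta\Big[\frac38\kappa(1-\phi_w^2)^2+d_1\Big]+O(\eta^2).
\ee
The corrections $d_0,d_1$ depend on the rescaled size of the channel but not on $\eta$, and they vanish as $L\to\infty$ and then $H\to\infty$. Hence both terms displayed in (\ref{first}) are exact properties of the lattice scheme.

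\subsection{Comparison with mechanical equilibrium}

Young's law with the correct tensor (\ref{ABK}) is (\ref{angle}) with $\Omega$ replaced by $K$, which we take to be non-zero. Repeating the expansion gives
\be\label{defect}
\cos\theta-\cos\theta_Y=-\frac38\,\sigma\eta\,(1-\phi_w^2)^2+O(\eta^2),\qquad
\sigma=\frac{2B+K}{A}-\frac{K'}{K}.
\ee
For $\psi=1-e^{-\rho}$ we have $\G_c=-4$, $\psi_c=1/2$, $\rho_c=\ln2$ and $p''''/p'''=6$. The coefficients are then as follows.
\begin{center}
\begin{tabular}{lccc}
 & $\epsilon$ & $\kappa$ & $\sigma$\\ \hline
Guo forcing & $0$ & $17/15$ & $4/3$\\[2pt]
original SC forcing, $\tau=1$ & $\frac{2}{3\ln2}\simeq0.962$ & $\frac{17}{15}-\frac{8}{15\ln2}\simeq0.364$ & $\simeq-0.096$\\[2pt]
tensor of Benzi et al. & $1$ & $0$ & $0$
\end{tabular}
\end{center}
Young's law therefore fails at first order for both standard schemes.

The angle $\theta_B$ of Benzi et al.\ (2006) is (\ref{angle}) evaluated with their tensor. To compare at equal $\G$ and $\rho_w$ we must allow for the shift of $\bar\psi$ found in (\ref{mid}). This gives
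\be
\cos\theta-\cos\theta_B=\eta\,(1-\phi_w^2)\Big[\frac{1-\epsilon}{5}-\frac38\kappa(1-\phi_w^2)\Big]+O(\eta^2).
\ee
At $\phi_w=0$ the difference is $-0.225\,\eta$ for Guo forcing and $-0.129\,\eta$ for the original forcing. Their simulations had $\eta\simeq0.43$, where an extrapolation of the second value amounts to about three degrees. The small size of this number, and the accident $\epsilon\simeq1$, may explain the agreement they observed.

Equation (\ref{residual}) suggests a simple reading of (\ref{defect}). The unbalanced force $\frac12K\sigma(|\nabla\psi|^2-Z)\nabla\psi$ is of order $\eta^6$ and acts on an area $\eta^{-2}$ around the contact line. Its resultant is of order $\eta^4$, against tensions of order $\eta^3$. It drives a weak current which transmits this resultant to the no-slip wall, and a hydrostatic balance misses that friction.

The residual force vanishes if $\sigma\equiv0$. This is the condition of Serrin (1983), without which a Korteweg fluid at rest admits only planar, cylindrical or spherical interfaces. It can be enforced by choosing, for example,
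\be
\alpha=0,\qquad \beta=-\frac{1}{4\G\psi^2},
\ee
which gives $\epsilon=2/3$. With this forcing every solution of (\ref{EL}) solves $\nabla\cdot P=0$ exactly, at any $\G$, and (\ref{angle}) coincides with Young's law.

\section{Conclusions and perspectives}

We have shown that near the critical point the SC lattice scheme has steady states with contact lines, and that they follow the equilibria of (\ref{free}) with second-order accuracy. The contact angle is given by (\ref{angle}) for any pseudopotential with an ordinary critical point and for a wide class of forcing terms. It differs at first order from the formula of Benzi et al.\ (2006) and, unless $\sigma=0$, from Young's law with the correct mechanical tensions.

The result has definite limits. It concerns two dimensions, flat walls and the collision (\ref{coll}), which includes BGK only at $\tau=1$. It establishes the existence of the steady states, not their dynamical stability. The constant in (\ref{main}) depends on the rescaled size of the channel. At large density ratios (\ref{angle}) remains a parameter-free prediction, but we have no error bound there. A numerical test in that regime, and the extension to three dimensions, are the natural next steps.

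\section{Appendix A}

In this appendix we show that $\psi_*$ nearly solves (\ref{steady}). Let $\sum_f$ and $\sum_w$ run over the fluid links and the wall links of a site, and define
$$
Du=\sum_f3w_c\cc\,(u^+-u),\qquad {\rm Div}\,\m=\sum_f3w_c\,\cc\cdot(\m+\m^+),
$$
$$
{\cal V}\m=\sum_f3w_c\cc\;\cc\cdot(\m-\m^+)+\sum_w6w_c\cc\;\cc\cdot\m .
$$
The operator ${\rm Div}$ is minus the adjoint of $D$. We use $\sum_c3w_c\cc\cc=I$ and
$$
-\G\psi(\psi^+-\psi)=(\rho^+-\rho)-3(p^+-p)+\tfrac12\G(\psi^+-\psi)^2
$$
to rewrite (\ref{steady}) exactly as
\begin{align}
{\cal P}&={\cal V}\m+\sum_ww_c\cc\,(\rho-\rho_w)+Dp+\sum_w3w_c\cc\,(p_w-p)\nonumber\\
&\quad-\frac{\G}{2}\sum_cw_c\cc\,(\psi^+-\psi)^2+\sum_fw_c\cc\,(S_c^+-S_c),\label{P}\\
{\cal M}&=\sum_fw_c(\rho-\rho^+)+{\rm Div}\,\m-\sum_fw_c(S_c^+-S_c).\label{M}
\end{align}

Extend $\psi_*$ smoothly beyond the walls and take
$$
\rho^a=\rho(\psi_*),\qquad \m^a=\tfrac16\nabla\rho^a+{\bm V},
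$$
where ${\bm V}$ is $\eta^4$ times a smooth function of $\eta\x$, to be chosen below. For $k\ge1$ we have $\nabla^k\psi_*=O(\eta^{k+1})$ and $\nabla^kp=O(\eta^{k+3})$. Therefore $\F=-\G\psi\nabla\psi/3+O(\eta^4)=\nabla\rho/3+O(\eta^4)$, and ${\bm j}=O(\eta^4)$.

Let us first treat all links as fluid links. A Taylor expansion, with $\sum_cw_cc_ic_jc_kc_l=(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})/9$, gives
$$
{\cal P}=-\frac{\nabla\Delta\rho}{12}+\nabla p-\frac{\G}{18}\big(\Delta\psi\nabla\psi+\nabla|\nabla\psi|^2\big)+\nabla\cdot\Theta+O(\eta^6).
$$
Here $-\Delta\rho/12=\G(\psi\Delta\psi+|\nabla\psi|^2)/12-\Delta p/4$, and $\nabla\Delta p=O(\eta^6)$. Collecting terms, we get ${\cal P}=\nabla\cdot P+O(\eta^6)$ with the coefficients (\ref{ABK}). By (\ref{residual}), ${\cal P}=O(\eta^6)$. The error formula of the trapezoidal rule gives
\be\label{Ja}
J_c=w_c\big[\tfrac1{12}(\cc\cdot\nabla)^3\rho^a+6\,\cc\cdot{\bm V}\big]+O(\eta^5).
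\ee
The leading term is odd in $\cc$, so ${\cal M}=O(\eta^5)$.

On the rows $y=1,N$ the force is unchanged, because $\psi_*=\psi_w$ on the solid rows. The true equations differ from the above only by the absence of three fluxes $J_c$, all with the same $c_y$. At the lower wall, ${\bm V}$ contributes $-V_y$ to $\sum_wJ_c$ and $V_x/3$ to $\sum_wc_xJ_c$. The upper wall is analogous. We choose the wall values of ${\bm V}$ so that both sums vanish at order $\eta^4$, and extend ${\bm V}$ smoothly, respecting the mirror symmetry in $x$. Then $\sum_wc_yJ_c$ vanishes at that order too. In conclusion,
\be\label{consist}
{\cal M}=O(\eta^5)\ \mbox{everywhere},\qquad
{\cal P}=\begin{cases}O(\eta^6)&1<y<N,\\ O(\eta^5)&y=1,N.\end{cases}
\ee

\section{Appendix B}

In this appendix we prove (\ref{main}). All fields are mirror symmetric in $x$. We denote by $\|\cdot\|$ the unweighted $\ell^2$ norm over the $O(\eta^{-2})$ fluid sites, and by $\|\cdot\|_b$ the same norm over the rows $y=1,N$, whose indicator is $1_b$. Here $\nabla$ stands for nearest-neighbor differences, and $\lesssim$ hides constants independent of $\eta$.

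\paragraph{Norms.}
Set $|\vv|_1^2=\la\vv,{\cal V}\vv\ra$ and let $|\cdot|_{-1}$ be the dual norm. Let $X=-\delta_x^2/2$ and $Y=-\delta_y^2/2$, where $\delta^2$ is the second difference. Their symbols $1-\cos k_x$ and $1-\cos k_y$ lie in $[0,2]$. In the bulk, ${\cal V}$ has the symbol
$$
\begin{pmatrix}1-(1-X)(1-Y/3)&\frac13\sin k_x\sin k_y\\[2pt] \frac13\sin k_x\sin k_y&1-(1-Y)(1-X/3)\end{pmatrix}.
$$
Its determinant is $(X+Y)(3X+3Y-2XY)/9\ge(X+Y)^2/9$, and its trace is at most $4(X+Y)/3$. Extending $\vv$ by zero can only lower the wall terms of $|\vv|_1^2$, so $\|\nabla\vv\|\lesssim|\vv|_1$ for this extension. Hence $\|\vv\|\lesssim\eta^{-1}|\vv|_1$. The wall terms also give $\|\vv\cdot{\bm n}\|_b\le|\vv|_1$ and $\|\vv\|_b\lesssim|\vv|_1$, with ${\bm n}$ the inward normal. Thus (\ref{consist}) implies
\be\label{res}
|{\cal P}|_{-1}+\|{\cal M}\|\lesssim\eta^4 .
\ee

We look for a solution of the form
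$$
\rho=\rho^a+r,\qquad \m=\m^a+\vv+\tfrac16\nabla_0r,\qquad \sum r=0,
$$
where $\nabla_0$ is the centered gradient and $r=0$ on the solid rows. Put
$$
\pi=\tfrac16(X+Y)r,\qquad \Pi=\pi+\dot p\,r,\qquad \dot p=\frac{dp}{d\rho}(\rho^a)=O(\eta^2),
$$
and let $\bar\Pi$ be the mean of $\Pi$. Differences of $\pi$ and $\Pi$ are taken between fluid sites only. The operator $X+Y$ has a basis of orthonormal trigonometric eigenfunctions bounded by $C\eta$, with eigenvalues $\gtrsim\eta^2(n_x^2+n_y^2)$, $n_y\ge1$. It follows that
\be\label{sob}
\eta^2\|r\|+\eta\|\nabla r\|+\eta\max|r|+\|Xr\|+\|Yr\|+\eta^{-1}\|\nabla(\dot pr)\|\lesssim\|\pi\| .
\ee

\paragraph{The linear system.}
We keep the first three terms of (\ref{P}), with $p$ linearized, and the first two terms of (\ref{M}). With sources ${\bm h}$ and $g$, $\sum g=0$, they give exactly
\be\label{lin}
{\cal V}\vv+D\Pi+\tfrac1{18}1_b\,{\bm n}\,Xr={\bm h},\qquad {\rm Div}\,\vv+{\cal T}r=g,
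\ee
$$
{\cal T}r=\sum_f3w_c(\pi-\pi^+)-\tfrac29XYr+\tfrac1{18}1_bXr .
$$
In the bulk this follows by multiplying symbols. Indeed ${\cal V}\nabla_0=D(X+Y)$, and the mass equation acts on $r$ as
$$
\frac{X^2+Y^2}{6}+\frac{XY}{9}-\frac{XY(X+Y)}{18}=\Big(X+Y-\frac{XY}{3}\Big)\frac{X+Y}{6}-\frac29XY .
$$
At a wall we extend $r$ as an odd function, so that $\pi=0$ on the solid row and the bulk identities apply. We then remove the three fluxes $w_c[r+\cc\cdot(\nabla_0r+\nabla_0r^+)/2]$ through the wall. The normal one equals $Yr/18$ and each diagonal one equals $(X+Y)r/72$, for a total of $\pi/2-Xr/18$. The part $\pi/2$ cancels the wall links in the bulk operators acting on $\pi$. The rest gives the boundary terms of (\ref{lin}).

\paragraph{Positivity.}
System (\ref{lin}) resembles the pressure-stabilized Stokes system of Brezzi \& Pitk\"aranta (1984), but the sign of ${\cal T}$ has to be checked. We take one Fourier mode in $x$, so that $X\in[0,2]$ is a number, and set
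$$
b=1-\frac X3,\qquad t=Yr,\qquad [u,u']=\frac12\sum_{y=1}^{N-1}(u_{y+1}-u_y)(u'_{y+1}-u'_y).
$$
The first term of ${\cal T}$ has the quadratic form $X\|\pi\|^2+b[\pi,\pi]-X\|\pi\|_b^2/6$. Summation by parts gives
\be\label{parts}
\la r,t\ra=[r,r]+\tfrac12\|r\|_b^2,\qquad [r,t]=\|t\|^2-\tfrac12\la r,t\ra_b .
\ee
Substituting $6\pi=Xr+t$, we find
\begin{align*}
36\la{\cal T}r,\pi\ra&=X^3\|r\|^2+(b+\tfrac23)X^2[r,r]+(2b-\tfrac13)X\|t\|^2+b[t,t]\\
&\quad+(\tfrac23-\tfrac X6)X^2\|r\|_b^2-\tfrac X6\|t\|_b^2-\tfrac23X\la r,t\ra_b .
\end{align*}
Let $R=36\la{\cal T}r,\pi\ra-X^2\|r\|_b^2/18$. Since $\|t\|_b\le\|t\|$,
\begin{align*}
R&\ge X^3\|r\|^2+(b+\tfrac23)X^2[r,r]+(\tfrac32-\tfrac{2X}3)X\|t\|^2+b[t,t]\\
&\quad+(\tfrac{11}{18}-\tfrac X6)X^2\|r\|_b^2-\tfrac23X\la r,t\ra_b .
\end{align*}
Only the last term can be negative, and there are two cases.

If $X\le1/5$, we use (\ref{parts}) to write it as $-\frac43X\|t\|^2+\frac43X[r,t]$. The coefficient of $X\|t\|^2$ stays at least $1/30$. The term $\frac43X[r,t]$ is strictly dominated by those in $[r,r]$ and $[t,t]$, because $4b(b+\frac23)>5>\frac{16}9$.

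If $X\ge1/5$, we use $\|r\|\ge\|r\|_b$ and $\|t\|\ge\|t\|_b$. The last term is strictly dominated provided that
$$
X\big(\tfrac{5X}{6}+\tfrac{11}{18}\big)\big(\tfrac32-\tfrac{2X}{3}\big)>\tfrac19 .
$$
The left side is log-concave and exceeds $1/5$ at both $X=1/5$ and $X=2$, so this holds.

In both cases a fixed fraction of each positive term survives. Summing over the modes,
\be\label{R}
R\gtrsim\|\nabla\pi\|^2+\|Xr\|_b^2 .
\ee

\paragraph{The linear estimate.}
We multiply (\ref{lin}) by $(\vv,\Pi)$ and sum. The terms in $D$ and ${\rm Div}$ cancel. The boundary term is at most $|\vv|_1^2/2+\|Xr\|_b^2/648$, which explains the definition of $R$. By (\ref{sob}) and summation by parts, $|\la{\cal T}r,\dot pr\ra|\lesssim\|\pi\|\,\|\nabla(\dot pr)\|\lesssim\eta\|\pi\|^2$. With $W=|\vv|_1+\|\nabla\pi\|+\|Xr\|_b$, (\ref{R}) therefore gives
\be\label{e1}
W^2\lesssim|{\bm h}|_{-1}W+\|g\|\,\|\Pi-\bar\Pi\|+\eta\|\pi\|^2 .
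\ee

To control $\Pi$ we follow Verf\"urth (1984). Extend $\Pi$ as a constant on the unit cell of each fluid site. There is a continuum field ${\bm u}$, vanishing on the walls, with $\nabla\cdot{\bm u}=\Pi-\bar\Pi$ and $\|\nabla{\bm u}\|_{L^2}\lesssim\|\Pi-\bar\Pi\|$ (Bogovskii 1979). The constant depends only on the aspect ratio of the channel. The cell averages $\hat{\bm u}$ satisfy $|\hat{\bm u}|_1\lesssim\|\nabla{\bm u}\|_{L^2}$.

Now write each diagonal difference in $D\Pi$ as the mean over the two axial paths. Then both $\|\Pi-\bar\Pi\|^2=\int\Pi\,\nabla\cdot{\bm u}$ and $-\la D\Pi,\hat{\bm u}\ra$ are sums of axial differences of $\Pi$ times local averages of ${\bm u}$. The total weights agree except next to a wall, where ${\bm u}$ vanishes. By the Poincar\'e inequality on neighboring cells, the two sums differ by at most $C\|\nabla\Pi\|\,\|\nabla{\bm u}\|_{L^2}$. Using (\ref{lin}) we obtain
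\be\label{e2}
\|\Pi-\bar\Pi\|\lesssim|D\Pi|_{-1}+\|\nabla\Pi\|\lesssim|{\bm h}|_{-1}+W+\eta\|\pi\| .
\ee

Finally, by (\ref{a}), $12\dot p/\eta^2\to2\zeta_0(3\phi_0^2-1)$ uniformly. So $12\Pi/\eta^2$ is the five-point discretization of the operator in (\ref{nondeg}), applied to $r$. We claim that
\be\label{e3}
\|\pi\|\lesssim\|\Pi-\bar\Pi\| .
\ee
If not, take a sequence $\eta\to0$ along which the rescaled discrete Laplacian of $r$ has unit norm, while the rescaled $\Pi-\bar\Pi$ tends to zero. A subsequence of the interpolated $r$ converges weakly in $H^1_0$ and strongly in $L^2$ to an even solution of (\ref{nondeg}). By non-degeneracy this limit vanishes, and so does the limit of the rescaled $\bar\Pi$. Then the rescaled $\pi=\Pi-\dot pr$ tends to zero, a contradiction.

For small $\eta$, inequalities (\ref{e1})--(\ref{e3}) combine into
\be\label{stab}
{\cal N}\equiv|\vv|_1+\|\pi\|\lesssim|{\bm h}|_{-1}+\|g\| .
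\ee
The constraints $\sum r=0$ and $\sum g=0$ make (\ref{lin}) a square system, which is therefore invertible.

\paragraph{The nonlinear terms.}
Consider the ball ${\cal N}\le C_0\eta^4$. By (\ref{sob}), in this ball $r=O(\eta^3)$, while $\m$, $\F$ and $\psi^+-\psi$ are $O(\eta^2)$, all uniformly. A variation of size ${\cal N}$ changes the last three fields by $O({\cal N}/\eta)$ in $\ell^2$. It therefore changes $S_c$ and $(\psi^+-\psi)^2$ by $O(\eta{\cal N})$.

It changes $p(\rho^a+r)-\dot pr$ by $O(\eta^2{\cal N})$, because $d^2p/d\rho^2=O(\eta)$. It changes $p_w-p$ on the rows $y=1,N$ by $O(\eta^2\|r\|_b)=O(\eta{\cal N})$.

The first three of these quantities enter (\ref{P}) in divergence form. Indeed $(\psi^+-\psi)^2$ is symmetric on each link, $S_c=S_{-c}$, and $D$ is minus the adjoint of ${\rm Div}$. Summation by parts then bounds their $|\cdot|_{-1}$ contributions by their $\ell^2$ norms. The same bound holds for the fourth, which is supported on the boundary rows.

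Thus all the terms omitted from (\ref{lin}) have Lipschitz constant $O(\eta)$ from the norm ${\cal N}$ to the norm $|\cdot|_{-1}+\|\cdot\|$. Also $\sum{\cal M}=0$ identically. By (\ref{res}) and (\ref{stab}), for $C_0$ large and $\eta$ small, iterating (\ref{lin}) is a contraction of the ball. Its fixed point solves (\ref{steady}), and (\ref{sob}) gives $\max|r|\lesssim\eta^3$. This proves (\ref{main}).

\section{Appendix C}

In this appendix we apply standard arguments to the functional (\ref{free}), in order to construct non-degenerate plugs and to obtain (\ref{finite}). We use rescaled variables, in which (\ref{free}) is smooth in $\eta$ down to $\eta=0$.

On a half-line, at $\lambda=0$, there are two monotone profiles leading from $\psi_w$ to $\psi_g$ and to $\psi_l$. They obey $|d\psi/dy|=\sqrt Z$, so their energies are the integrals $\Gamma_{sg}$ and $\Gamma_{sl}$ of (\ref{angle}). Their derivatives solve the linearized equation and never vanish, so both profiles are strictly stable.

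For large $H$ and small $\lambda$ they continue to two strictly stable, $x$-independent states of the channel. The energies per unit length of these states are
$$
H\big[-\lambda U(\psi_i)+O(\lambda^2)\big]+2\Gamma_{si}+O(\lambda)+O(e^{-cH}),\qquad i=g,l .
$$
They are equal at a value $\lambda_H=O(1/H)$, for which
\be\label{kelvin}
-\frac{\lambda_H\,[U(\psi_l)-U(\psi_g)]\,H}{2\Gamma_{lg}}=\frac{\Gamma_{sg}-\Gamma_{sl}}{\Gamma_{lg}}+O(1/H).
\ee
All terms are smooth in $\eta$, so the $O(1/H)$ bound holds for the $\eta$-derivative as well. By Kelvin's equation, $\lambda[U(\psi_l)-U(\psi_g)]/\Gamma_{lg}$ is the curvature of the meniscus. The left side of (\ref{kelvin}) is thus the cosine of the angle at which an arc of that curvature meets the two walls. With $\lambda$ in place of $\lambda_H$, we take it as the definition of $\cos\theta_H$.

At $\lambda_H$ these two states are the only minimizers of the one-dimensional energy. Indeed a minimizer has a single extremum, since two zeros of its derivative would make it unstable, and the energy bound then places it close to one of the two states. The direct method gives an energy-minimizing front in the infinite channel which joins them (Alama, Bronsard \& Gui 1997; Monteil \& Santambrogio 2020). By strict stability the front approaches them exponentially, and its linearized operator has positive essential spectrum. This operator is non-negative and annihilates $\partial_x\phi$. Hence $\partial_x\phi$ is its simple ground state and has one sign.

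We now restrict the front to a half period $L/2$ with reflecting ends. It solves the equation up to an error exponentially small in $L$. The linearized operator has one exponentially small eigenvalue, whose eigenfunction has an integral bounded away from zero, and the rest of its spectrum stays above a positive constant. Once the multiplier and the mass constraint are added, as in (\ref{nondeg}), its inverse is therefore bounded by a power of $L$. For large $L$, Newton's method gives a non-degenerate plug. The construction is uniform and smooth in small $\eta$, so $\lambda-\lambda_H$ and its $\eta$-derivative tend to zero as $L\to\infty$.

On the lattice we read $\lambda$ from the value of $\psi$ at the center of the plug, through the bulk form $Z'/2=-\lambda E/A$ of (\ref{EL}). For $\psi_*$ this relation holds up to terms exponentially small in $H$ and $L$. By (\ref{main}), the lattice value of the rescaled $\lambda$ differs from that of $\psi_*$ by $O(\eta^2)$. Expanding (\ref{kelvin}) in $\eta$ with the help of (\ref{first}) gives (\ref{finite}).

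\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=0pt}
\item Aifantis, E. C. \& Serrin, J. 1983 {\it J. Colloid Interface Sci.} {\bf 96}, 517.
\item Alama, S., Bronsard, L. \& Gui, C. 1997 {\it Calc. Var. PDE} {\bf 5}, 359.
\item Benzi, R., Biferale, L., Sbragaglia, M., Succi, S. \& Toschi, F. 2006 {\it Phys. Rev. E} {\bf 74}, 021509.
\item Bogovskii, M. E. 1979 {\it Soviet Math. Dokl.} {\bf 20}, 1094.
\item Brezzi, F. \& Pitk\"aranta, J. 1984 In {\it Efficient Solutions of Elliptic Systems}, p.~11. Vieweg.
\item Cahn, J. W. 1977 {\it J. Chem. Phys.} {\bf 66}, 3667.
\item Ding, H. \& Spelt, P. D. M. 2007 {\it Phys. Rev. E} {\bf 75}, 046708.
\item Feinberg, M., Hosseini, S. A. \& Karlin, I. 2026 arXiv:2607.16367.
\item Ginzburg, I., Verhaeghe, F. \& d'Humi\`eres, D. 2008 {\it Commun. Comput. Phys.} {\bf 3}, 427.
\item Guo, Z., Zheng, C. \& Shi, B. 2002 {\it Phys. Rev. E} {\bf 65}, 046308.
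\item Huang, H., Thorne, D. T., Schaap, M. G. \& Sukop, M. C. 2007 {\it Phys. Rev. E} {\bf 76}, 066701.
\item Huang, R. \& Wu, H. 2016 {\it J. Comput. Phys.} {\bf 327}, 121.
\item Kellers, B., Latz, A. \& Danner, T. 2026 arXiv:2611.16873.
\item Li, Q., Luo, K. H. \& Li, X. J. 2012 {\it Phys. Rev. E} {\bf 86}, 016709.
\item Li, Q., Yu, Y. \& Luo, K. H. 2019 {\it Phys. Rev. E} {\bf 100}, 053313.
\item Monteil, A. \& Santambrogio, F. 2020 {\it Indiana Univ. Math. J.} {\bf 69}, 1445.
\item Owen, N. C., Rubinstein, J. \& Sternberg, P. 1990 {\it Proc. R. Soc. Lond. A} {\bf 429}, 505.
\item Peng, C., Ayala, L. F. \& Ayala, O. M. 2021 {\it Phys. Rev. E} {\bf 104}, 035301.
\item Sbragaglia, M., Chen, H., Shan, X. \& Succi, S. 2009 {\it EPL} {\bf 86}, 24005.
\item Serrin, J. 1983 {\it Quart. Appl. Math.} {\bf 41}, 357.
\item Shan, X. 2008 {\it Phys. Rev. E} {\bf 77}, 066702.
\item Shan, X. \& Chen, H. 1993 {\it Phys. Rev. E} {\bf 47}, 1815; 1994 {\it Phys. Rev. E} {\bf 49}, 2941.
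\item Solon, A. P., Stenhammar, J., Cates, M. E., Kafri, Y. \& Tailleur, J. 2018 {\it New J. Phys.} {\bf 20}, 075001.
\item Verf\"urth, R. 1984 {\it RAIRO Anal. Num\'er.} {\bf 18}, 175.
\item Zhao, Y., Zakine, R., Daerr, A., Kafri, Y., Tailleur, J. \& van Wijland, F. 2024 arXiv:2405.20651.
\end{list}

\end{document}
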